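# Winding Numbers of Topological Defects from Flux Trapping at Finite Conductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a first order phase transition with a charged order parameter, colliding bubbles trap magnetic flux and form thick vortices or heavy cosmic strings. Their typical winding number has been known only from an equilibrium estimate with an undetermined coefficient. We solve the problem for thin walls and an ohmic symmetric phase, for any value of $R_m=\sigma vR$, where $\sigma$ is the conductivity, $v$ the wall speed and $R$ the bubble size. The trapped flux is Gaussian with variance $TL$, where $L$ is the self-inductance of a current loop determined by the collision. The equilibrium estimate is a lower bound on $L$. In three dimensions $L/R$ diverges with $R_m$, and we compute both the logarithm and the constant term for every three-bubble collision. For three equal bubbles $L\simeq(3R/2\pi)\ln(0.396R_m)$. In two dimensions, with Poisson nucleation at rate $\Gamma$, the root-mean-square thermal flux per vortex is at most $1.066\,T^{1/2}(v/\Gamma)^{1/3}$, and this bound is sharp. We also obtain the full distribution of the winding number of an isolated ring of bubbles, including the Kibble contribution.

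## 1. Introduction

Bubbles nucleated in a first order transition carry independent phases. If the phase interpolates along the shortest path when they meet, three bubbles enclose a defect of unit winding with probability $1/4$ [1]. This is the Kibble mechanism.

A gauge theory has a second source of defects, the magnetic field of the symmetric phase [2, 3]. Bubbles expel this field, and a ring of bubbles confines whatever flux passes through it [4, 5]. Donaire and Rajantie [6] and Donaire [7] showed in simulations that high winding numbers arise in this way. Assuming that the field is in equilibrium when the ring closes, they estimated

$$N^{2D}_{\rm typ}\propto\frac{e}{2\pi}T^{1/2}(v/\Gamma)^{1/3},\qquad N^{3D}_{\rm typ}\propto\frac{e}{2\pi}T^{1/2}(v/\Gamma)^{1/8}.\tag{1}$$

The coefficients, their dependence on the dynamics of the field, and the distribution of windings were left open in [7]. The later work of Blanco-Pillado, Olum and Vilenkin [8] treats the resulting network numerically. It starts from a thermal spectrum with a prescribed cutoff and does not follow the bubbles.

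Equilibrium requires the field to diffuse faster than the walls move, that is, $R_m=\sigma vR\ll1$. In a cosmological plasma the opposite inequality is expected [4]. In this paper we compute the trapped flux for arbitrary $R_m$. The two-dimensional law in (1) survives, and we find its sharp coefficient. The three-dimensional law acquires a factor $(\ln R_m)^{1/2}$.

Several of our tools are standard. Computing a thermal variance from the heat dissipated by an auxiliary current is the reciprocal form of the fluctuation-dissipation theorem [9]. Random paths have been used to describe flux freezing [10] and diffusion in moving domains [11]. Inductance enters Zurek's discussion of flux in a quenched loop [3], and the thermal flux through a fixed circle with a cutoff is computed in [8, 12]. What is new here is the solution with moving, colliding walls, which determines the effective loop and its cutoff.

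Section 2 defines the model and section 3 gives the exact law of the trapped flux. Sections 4 and 5 evaluate it in two and three dimensions. Section 6 adds the Kibble mechanism. The estimates needed in section 5 are proved in the appendices.

## 2. Preliminaries

### 2.1. The model

We use natural units. Bubble $i$ appears at $(x_i,t_i)$ and has radius $r_i(t)=v(t-t_i)$. A point $x$ enters the broken phase at time

$$\tau(x)=\min_i\,\big(t_i+|x-x_i|/v\big).$$

The symmetric phase is $\Omega_t=\{x:\tau(x)>t\}$, and $n$ is the unit normal on the walls pointing into it.

In the broken phase $E=B=0$, apart from the flux of defects already formed, which we hold fixed. The remaining equations are

$$\partial_tB=-\nabla\times E\ \ \text{everywhere},\qquad \sigma E+j_N=\nabla\times B\ \ \text{in }\Omega_t.\tag{2}$$

Here $j_N$ is the Nyquist current, a Gaussian white noise of strength $2\sigma T$. The first equation includes the wall condition $n\times E=vB$. We write $D=1/\sigma$ for the diffusion constant.

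At a time $t_0$ before the first nucleation, $B$ is a uniform field $B_{\rm ext}$ plus thermal fluctuations. For any transverse field $w$, the quantity $\langle B,w\rangle=\int B\cdot w$ is then Gaussian with variance $T\|w\|^2$, where $\|w\|^2=\int|w|^2$. For the non-decaying part of $B$, the pairing means $\int A\cdot\nabla\times w$.

This is the ohmic dynamics of [4, 7] under three approximations:

- The walls are thin.
- The displacement current is negligible ($v\ll1$, $\sigma R\gg1$).
- The field is too weak to deform the walls or penetrate their junctions.

All results below are statements about this linear model. As is customary in electrodynamics, we take for granted the existence of solutions of its boundary value problems in the usual class. They are smooth up to the smooth parts of the walls and obey the finite-energy conditions at the junctions. Where two bubbles touch, they are no more singular than the field of a line current.

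### 2.2. Contacts and rings

A *contact* occurs when two walls become tangent at a point not yet reached by a third bubble. We then join the two centres by a segment, which we call a *side*.

A neighbourhood of a side is converted by its own two bubbles only. Indeed, a third wall which reached a point of the side no later than they did would also reach the contact point by the time of contact.

A *ring* is a closed polygon $C$ made of sides. We take the centres in general position and denote the time of the last contact of $C$ by $t_*$. From then on $C$ lies in the broken phase and has a winding number $N_C$. This is the total winding of the defects it encloses.

We adopt the geodesic rule in its gauge-invariant form [4, 7]. At contact $c$ the phase difference $\gamma_c\in(-\pi,\pi]$ relaxes to zero and creates a small loop of flux $\gamma_c/e$ around the contact point. In two dimensions this loop is a pair of opposite fluxes.

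Equations (2) are linear, so these loops can be added afterwards. We write $\Phi_C$ for the flux through $C$ at $t_*$ without them.

### 2.3. The adjoint field

To each ring we associate a field $w$, evolved backwards from $t_*$ according to

$$\partial_tw=D\,\nabla\times J,\qquad J=\nabla\times w\quad\text{in }\Omega_t,\qquad n\times J=0\quad\text{on the walls}.\tag{3}$$

At $t_*$, its circulation around any closed curve in $\Omega_{t_*}$ is the linking number of that curve with $C$. The curve may also run along strings already formed.

We extend $w$ to the broken phase by freezing it: $w(x,t)=w(x,\tau(x))$ for $t\ge\tau(x)$. Since $B$ is divergence-free, the final condition gives

$$\langle B(t_*),w(t_*)\rangle=\Phi_C.$$

We are free to add a static gradient to $w$, and we choose it so that $\nabla\cdot w(t_0)=0$. Finally, we define

$$W(x)=w(x,t_*),\qquad L=\|W\|^2,\qquad m=\tfrac12\int x\times(\nabla\times W).\tag{4}$$

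In two dimensions $B$, $w$ and $m$ are normal to the plane, and $m=\int W$. Equation (3) becomes $\partial_tw+D\nabla^2w=0$ with $\partial_nw=0$. The final value is $1$ on the symmetric phase and vortices inside $C$, and $0$ on those outside.

## 3. The flux trapped by a ring of bubbles

The following statements hold in two and three dimensions, for any $\sigma$ and $v$.

*a) The flux $\Phi_C$ is Gaussian, with*

$$\overline{\Phi_C}=B_{\rm ext}\cdot m,\qquad {\rm Var}\,\Phi_C=TL.\tag{5}$$

*The field $W$ is divergence-free in all of space. Thus $L$ is the vacuum self-inductance, and $m$ the magnetic moment, of the current loop $\nabla\times W$.*

*b) The variance is at least the equilibrium value $TL_0$ of the ring at the moment it closes.*

*Proof of part a).* Both $E$ and $\partial_tw$ vanish in the broken phase, and $w$ is continuous across the walls. Integrating by parts with $n\times J=0$ gives

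$$\frac{d}{dt}\langle B,w\rangle=-\int_{\Omega_t}E\cdot J+D\int_{\Omega_t}(\nabla\times B)\cdot J=D\int_{\Omega_t}j_N\cdot J.\tag{6}$$

So $\Phi_C$ is the sum of two independent Gaussian variables, one from the initial field and one from the noise. Its variance is

$${\rm Var}\,\Phi_C=T\|w(t_0)\|^2+2DT\int_{t_0}^{t_*}\!dt\int_{\Omega_t}|J|^2.\tag{7}$$

On the other hand,

$$\frac{d}{dt}\|w\|^2=2D\int_{\Omega_t}w\cdot\nabla\times J=2D\int_{\Omega_t}|J|^2,\tag{8}$$

where the norm is taken over all of space. Hence (7) equals $T\|W\|^2$.

The boundary condition also allows us to write $\partial_tw=D\nabla\times(1_{\Omega_t}J)$ in all of space. It follows that $\nabla\cdot w$ and the magnetic moment of $\nabla\times w$ are constant in time. This gives $\nabla\cdot W=0$ and the mean in (5). $\Box$

*Proof of part b).* Let $L_0$ be the minimum of $\int_{\Omega_{t_*}}|w|^2$ over fields with the prescribed circulations. The minimiser is divergence-free and tangent to the walls. By the Cauchy–Schwarz inequality, it is proportional to the field of least energy with a given flux $\Phi$ through $C$. That energy is $\Phi^2/2L_0$, and its Boltzmann factor gives the variance $TL_0$. This is the estimate of [6, 7].

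Since $W$ has the prescribed circulations,

$$L\ \ge\ L_0+\int_{\tau(x)\le t_*}|W|^2.\qquad\Box\tag{9}$$

The last integral measures the thermal flux which the walls have swept up and which has not diffused away.

We now restore the loops created at the contacts. Let $a_c$ be the circulation of $w$ around contact $c$ at the time of contact. In two dimensions it is the jump of $w$ across the contact. Equation (6) gives

$$N_C=\frac{e}{2\pi}\Phi_C+\frac1{2\pi}\sum_ca_c\gamma_c.\tag{10}$$

For a given finite cluster the sum is bounded independently of $T$. When $e^2TL$ is large, the typical thermal winding is therefore $(e/2\pi)\sqrt{TL}$.

## 4. Thick vortices in two dimensions

Each local maximum of $\tau$ is the end point of a hole of symmetric phase, whose flux becomes one thick vortex. For Poisson nucleation we work in a periodic box and send its size to infinity last. We show the following.

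*a) For any $R_m$, $L_0\le L\le m$. As $R_m\to\infty$, both $L$ and $m$ tend to the area enclosed by $C$, and $a_c\to1$ on the sides of $C$.*

*b) For Poisson nucleation with any rate $\Gamma(t)$, the mean square thermal flux per hole is*

$$\overline{\Phi^2}=q\,\frac{T}{n_b},\qquad 0<q\le1,\tag{11}$$

*where $n_b$ is the final density of bubbles, and $q\to1$ as $R_m\to\infty$.*

*Proof of part a).* Consider a Brownian particle with diffusion constant $D$, reflected at the walls and released from $x$ at time $\tau(x)$. By (3), $W(x)$ is the probability that it is inside $C$ at $t_*$. Hence $0\le W\le1$ and $L\le m$. The lower bound is (9).

Let $d$ be the distance to a side, and put $F=(1-d/\eta)_+^2$. We take $\eta$ so small that only the two walls of that side act in the region $d<\eta$. These walls push away from the end points of the side, so they cannot decrease $d$. Since $d$ is convex, $\nabla^2F\le2/\eta^2$.

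By Itô's formula, a particle starting at $d\ge\eta$ reaches the side within a time $t$ with probability at most $2Dt/\eta^2$. As $D\to0$, therefore, no side is crossed and $W$ tends to the indicator function of the interior of $C$. Bounded convergence gives the limits of $L$ and $m$.

A particle released next to a contact just after it occurs cannot cross that side, and it starts at a finite distance from the others. The same estimate then gives $a_c\to1$. $\Box$

*Proof of part b).* Let $W_h(x)$ be the probability that the particle ends in hole $h$. By (5), the thermal flux of this hole has variance $T\int W_h^2$. The average over holes is therefore $Tq/n_h$, where $n_h$ is the density of holes and

$$q=\overline{\textstyle\sum_hW_h(x)^2}.$$

This is the probability that two independent particles released at the same point end in the same hole.

The symmetric phase splits only when a contact closes a polygon. The two particles can therefore be separated only if one of them crosses a side, and $q\to1$ by the estimate above. Equation (9) gives a positive lower bound on $q$ which is independent of $\sigma$.

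It remains to count the holes. Define

$$\mu_k(t)=\int^t\Gamma(t')\,[v(t-t')]^k\,dt'.$$

The uncovered fraction of the plane is $p=\exp(-\pi\mu_2)$, and $\dot\mu_2=2v\mu_1$. Integration by parts gives

$$n_b=\int\dot\mu_0\,p\,dt=2\pi v\int\mu_0\mu_1\,p\,dt.$$

Discs of radii $r$ and $r'$ become tangent at a rate proportional to $2\pi(r+r')\,2v$. The point of tangency is uncovered with probability $p$. Counting each pair once, the density of contacts is

$$n_c=4\pi v\int\mu_0\mu_1\,p\,dt=2n_b.$$

Nuclei, contacts and holes are the minima, saddles and maxima of $\tau$. Euler's relation $n_b-n_c+n_h=0$ then gives $n_h=n_b$. $\Box$

For simultaneous nucleation this count is known from the theory of random distance functions [13].

For constant $\Gamma$,

$$n_b=\Big(\frac{3}{\pi}\Big)^{1/3}\Big(\frac{\Gamma}{v}\Big)^{2/3}\int_0^\infty \exp(-u^3)\,du\simeq0.879\,(\Gamma/v)^{2/3}.$$

The first law in (1) thus becomes

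$$\frac{e}{2\pi}\Phi_{\rm rms}\simeq1.066\,\sqrt{q}\;\frac{e}{2\pi}\,T^{1/2}(v/\Gamma)^{1/3},\tag{12}$$

where $q\le1$ depends only on $R_m$ and tends to $1$ at large $R_m$.

## 5. Heavy cosmic strings

In three dimensions $W$ approaches the field of a thin wire along $C$, and the inductance of a thin wire diverges. We take $R_m\to\infty$ at fixed geometry.

Side $j$ has length $\ell_j$, and its contact point divides it into two parts of lengths $r_{j1}$ and $r_{j2}$. We denote Euler's constant by $\gamma_E$.

*a) For any ring in any cluster of bubbles,*

$$L\ge(1-o(1))\,\frac{\ell_*}{4\pi}\ln R_m,\tag{13}$$

*where $\ell_*$ is the length of the side which closes last.*

*b) Suppose that the cluster is finite and that no three bubbles have a common point up to $t_*$. Then*

$$L=\sum_j\sum_{\alpha=1,2}\frac{r_{j\alpha}}{4\pi}\ln\frac{\exp(\gamma_E)\,\sigma v\,\ell_j^2}{2r_{j\alpha}}+\sum_{j\ne j'}M_{jj'}+o(R),\tag{14}$$

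*where*

$$M_{jj'}=\frac1{4\pi}\int_j\int_{j'}\frac{dx\cdot dx'}{|x-x'|}.$$

*Moreover, $m$ tends to the vector area of $C$. The coefficient $a_c$ tends to $1$ on the sides of $C$ and to $0$ on all other sides.*

The hypothesis of b) holds for every ring formed in a three-bubble collision, whatever the nucleation times. Part a) is proved in Appendix C.

### 5.1. The effective wire

*Proof of part b).* We set $R=v=1$, so that $D=1/R_m$.

Take cylindrical coordinates $(\rho,\varphi,z)$ about one side. It occupies $0\le z\le\ell$, and its contact is at $z=r$ and time $t_c$. Let $\chi(z)$ be the indicator function of $(0,\ell)$.

Outside the two bubbles of this side, a field $f(\rho,z,t)\nabla\varphi$ solves (3) if

$$(\partial_t+D\mathcal L)f=0,\qquad\mathcal L=\partial_\rho^2-\rho^{-1}\partial_\rho+\partial_z^2,\qquad\partial_nf=0.\tag{15}$$

Let $K$ be the solution of (15) which equals $\chi$ on the axis and vanishes for $t\ge t_c$.

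The Biot–Savart field of the side is $k\nabla\varphi/2\pi$, where

$$k=\frac12\left[\frac{z}{\sqrt{z^2+\rho^2}}+\frac{\ell-z}{\sqrt{(\ell-z)^2+\rho^2}}\right],\qquad\mathcal Lk=0.$$

The sum of these fields over the sides is the field $w_C$ of a unit current in $C$, which is curl-free away from $C$. We define

$$w^a=\frac1{2\pi}\sum_j(k_j-K_j)\nabla\varphi_j.\tag{16}$$

This field has the following properties:

- It is divergence-free.
- It is regular in the symmetric phase, because $k_j-K_j$ is bounded and vanishes on the axis.
- It obeys the differential equation in (3) exactly.
- It equals $w_C$ at $t_*$, so it obeys the final condition exactly.

Its only defect is that $K_j$ violates the boundary condition on the walls of the other bubbles. Appendix B shows that the resulting error is exponentially small. With $W^a(x)=w^a(x,\min(\tau(x),t_*))$, it gives

$$L=\|W^a\|^2+O(\exp(-c/D)),\tag{17}$$

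together with the limits of $m$ and $a_c$. Here and below $c$, $C_1$ and $p$ denote positive constants independent of $D$.

To evaluate the norm we use three properties of $K$, proved in Appendix A. Put $s=t_c-t$. Let $\zeta$ be the distance of $z$ from $[0,\ell]$, and let $\delta=\min(1,|z|,|z-r|,|z-\ell|)$. Then

$$K\le\exp\Big[-\frac{\max(\rho^2,\zeta^2)}{4Ds}\Big],\tag{18}$$

$$|K(x,\tau(x))-\chi(z)|\le\frac{C_1\rho}{\delta\sqrt D}.\tag{19}$$

For $0<z<r$ and fixed $\rho/\sqrt D$,

$$K(x,\tau(x))-\exp\Big[-\frac{\rho^2}{2\theta(z)}\Big]\to0,\qquad\theta(z)=2Dz\Big(1-\frac zr\Big).\tag{20}$$

The same limit holds on the other part of the side, with distances measured from its own centre. The effective wire thus has a Gaussian cross section, which narrows at the contact and at the centres of the bubbles.

We compare $W^a$ with the field obtained by replacing each $K$ with $K^0=\chi(z)1_{\rho<a}$, where $a=\sqrt D$. This is the field of a polygon of thin hollow tubes. Its squared norm is the standard inductance [14]

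$$L_a=\sum_j\frac{\ell_j}{2\pi}\Big(\ln\frac{2\ell_j}{a}-1\Big)+\sum_{j\ne j'}M_{jj'}+o(1).\tag{21}$$

The cross terms between different sides have the same limit for both fields. This follows by dominated convergence, since $1/(\rho_j\rho_{j'})$ is locally integrable and the fields of the sides decay as $|x|^{-2}$.

The diagonal terms differ by

$$\frac1{2\pi}\int\frac{dz\,d\rho}{\rho}\Big[(\chi-K)^2-\chi\,1_{\rho>a}+2(k-\chi)(K^0-K)\Big].\tag{22}$$

The last term in the bracket contributes $o(1)$, because $|k-\chi|\le\min(1,\rho^2/\delta^2)$ and $K^0-K\to0$ off the axis.

In the remaining terms put $\rho=y\sqrt D$. For $y<1$, (19) bounds the integrand by $\min(1,C_1y/\delta)^2/y$. This is integrable because $\ln\delta$ is locally integrable in $z$. Large $y$ and large $\zeta$ are controlled by (18). We may therefore insert the limit (20).

The radial integral is

$$\int_0^\infty\frac{d\rho}{\rho}\Big[\big(1-\exp(-\rho^2/2\theta)\big)^2-1_{\rho>a}\Big]=\ln\frac{a}{a(z)},\qquad a(z)^2=4\exp(-\gamma_E)\,\theta(z).$$

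The effect of (22) is thus to replace $\ln a$ in (21) by the average of $\ln a(z)$ along the side. Since

$$\int_0^r\ln\big[z(1-z/r)\big]\,dz=r(\ln r-2),$$

each part of a side contributes $(r/4\pi)\ln[\exp(\gamma_E)\ell^2/2Dr]$. Restoring units gives (14). $\Box$

### 5.2. The three-bubble collision

Consider a triangle of perimeter $P$, and two of its sides meeting at an interior angle $\vartheta$. Direct integration gives

$$M_{jj'}=\frac{\cos\vartheta}{4\pi}\Big[\ell_j\ln\Big(1-\frac{2\ell_{j'}}P\Big)+\ell_{j'}\ln\Big(1-\frac{2\ell_j}P\Big)\Big].$$

The projections of two sides on the third add up to its length. Hence

$$\sum_{j\neq j'}M_{jj'}=\sum_j\frac{\ell_j}{2\pi}\ln\Big(1-\frac{2\ell_j}{P}\Big),$$

and (14) becomes

$$L=\sum_{j,\alpha}\frac{r_{j\alpha}}{4\pi}\ln\left[\frac{\exp(\gamma_E)\,\sigma v\,\ell_j^2}{2r_{j\alpha}}\Big(1-\frac{2\ell_j}{P}\Big)^2\right]+o(R).\tag{23}$$

For three equal bubbles which touch at radius $R$, we have $\ell_j=2R$ and $r_{j\alpha}=R$. Then

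$$L=\frac{3R}{2\pi}\ln\Big(\frac{2\exp(\gamma_E)}{9}\,\sigma vR\Big)+o(R),\qquad \frac{2\exp(\gamma_E)}{9}\simeq0.396.\tag{24}$$

With $R\sim(v/\Gamma)^{1/4}$, the second law in (1) is replaced at large $R_m$ by

$$N^{3D}_{\rm typ}\propto\frac{e}{2\pi}\,T^{1/2}(v/\Gamma)^{1/8}\Big[\ln\big(\sigma v^{5/4}\Gamma^{-1/4}\big)\Big]^{1/2}.\tag{25}$$

For three-bubble collisions the coefficient is fixed by (23). By (13), the presence of further bubbles cannot remove the logarithm.

For example, (24) exceeds the estimate $(e/2\pi)\sqrt{RT}$ of [6] by a factor $2.5$ in the winding number at $R_m=10^6$, and by $3.6$ at $R_m=10^{12}$.

In an external field, the mean flux tends to the flux through the triangle of centres. This confirms the limiting value proposed in [7].

## 6. Flux trapping and the Kibble mechanism together

Suppose that $C$ is the first polygon to close in its cluster. Define

$$\bar N=\frac{e}{2\pi}B_{\rm ext}\cdot m,\qquad S=\Big(\frac{e}{2\pi}\Big)^2TL.$$

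*In two or three dimensions, and for any conductivity, the probability of winding number $N$ is*

$$\mathcal P(N)=\int_{-\infty}^{\infty}\frac{du}{2\pi}\,\exp\Big[iu(N-\bar N)-\frac{Su^2}{2}\Big]\prod_c\frac{\sin(a_cu/2)}{a_cu/2}.\tag{26}$$

*Proof.* Every contact before the last joins two previously disconnected groups of bubbles. Their relative phase is uniformly distributed and has had no effect on any earlier observable. The corresponding $\gamma_c$ are therefore uniform and independent, both of each other and of $\Phi_C$.

The last contact has $a_c=1$, and its $\gamma_c\in(-\pi,\pi]$ is the value which makes (10) an integer. So $N_C$ is the integer nearest to the sum $X$ of the other terms in (10).

The probability that $|X-N|<1/2$ equals the density at $N$ of $X+U$, where $U$ is independent and uniform on $(-1/2,1/2)$. Equation (26) is the Fourier representation of this density. $\Box$

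The factors $a_c$ describe the loss of the Kibble contribution through flux spreading, discussed in [4, 15].

For an isolated ring of $\nu\ge3$ bubbles, all the $a_c$ equal $1$ if the contacts are simultaneous. They also tend to $1$ in the limits of sections 4 and 5. The product in (26) then has zeros of order $\nu$ at the nonzero multiples of $2\pi$. Poisson summation gives

$$\overline{N_C}=\bar N,\qquad{\rm Var}\,N_C=\Big(\frac e{2\pi}\Big)^2TL+\frac{\nu}{12}.\tag{27}$$

In this case, setting $T=B_{\rm ext}=0$ reduces (26) to the Euler–Frobenius distribution known from merging condensates [16]. For $\nu=3$ it gives the probabilities $1/8$, $3/4$, $1/8$ of the Kibble mechanism.

It is argued in [7] that the two mechanisms interfere when the junction itself carries flux quanta. That regime lies outside our weak-field model.

## 7. Conclusions and outlook

For thin walls in an ohmic medium, the flux trapped by a ring of bubbles is Gaussian, and its variance is the temperature times the inductance (4). The equilibrium estimate is a lower bound on this variance.

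In two dimensions the known scaling law holds for every conductivity, and its largest coefficient is given by (12). In three dimensions heavy strings are heavier than the equilibrium estimate by an unbounded, though slowly growing, factor. For a three-bubble collision at large $R_m$, equations (23) and (26) give the whole winding distribution with no undetermined constants.

Several questions remain open. When three bubbles overlap before the ring closes, we have proved the lower bound (13) but not the full formula (14). For this reason we have not averaged (14) over a three-dimensional Poisson ensemble. We have also not treated superconducting films, relativistic walls or motion of the plasma. Finally, a strong field sheds chains of vortices at the junctions [7], and our model does not describe how the winding is then shared between those chains and the central defect.

## Appendix A. The field of one side

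We prove (18)–(20) for the two bubbles of one side, with $R=v=1$ and $D$ small.

The function $K$ is the probability that a diffusion with generator $D\mathcal L$, reflected at the walls and absorbed on the axis, is absorbed on the side before $t_c$. Let $l_i$ be the accumulated push exerted by wall $i$. Then

$$d\rho=\sqrt{2D}\,d\beta-\frac D\rho\,dt+\rho\,d\mathcal A,\qquad d\mathcal A=\frac{dl_1}{r_1(t)}+\frac{dl_2}{r_2(t)},$$

where $\beta$ is a Brownian motion and $\mathcal A$ starts at zero.

It follows that $\rho\exp(-\mathcal A)$ is a Bessel process of dimension zero, run with the clock

$$\Theta=2D\int\exp(-2\mathcal A)\,dt.$$

Starting from $\rho$, this process is absorbed by the clock time $\theta$ with probability $\exp(-\rho^2/2\theta)$. This can be checked directly, since $\exp(-\rho^2/4Ds)$ solves the differential equation in (15).

*Proof of (18).* Since $\mathcal A\ge0$, we have $\Theta\le2Ds$, which gives the bound in $\rho$.

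For $z<0$, the walls push only towards more negative $z$. Reaching the side then requires an axial Brownian displacement of at least $\zeta$. Its probability is at most $\exp(-\zeta^2/4Ds)$. The case $z>\ell$ is the same. $\Box$

*Proof of (20).* Start on wall 1, at radius $r_0<r$. The distance to $x_1$ is annihilated by $\mathcal L$. Until wall 2 is met, it is therefore a Brownian motion reflected at a barrier moving with unit speed. Skorokhod's formula gives, after an elapsed time $t'$,

$$l_1(t')=\max_{t''\le t'}\big[t''-\sqrt{2D}\,\beta'(t'')\big],\tag{A.1}$$

where $\beta'$ is another Brownian motion.

Fix $\eta>0$. Up to time $t_c-\eta$ the walls are at least $2\eta$ apart. With probability tending to one, the particle does not meet wall 2 in this period, and $l_1-t'$ tends to zero uniformly. Hence $\exp(\mathcal A)\to r_1(t)/r_0$.

The remaining time adds at most $2D\eta$ to the clock. Letting $\eta\to0$, the total clock time available satisfies

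$$\frac{\Theta}{2D}\to\int_{r_0}^r\Big(\frac{r_0}{r'}\Big)^2dr'=r_0\Big(1-\frac{r_0}{r}\Big).$$

Only wall 1 acts in $0<z<r$, and it pushes away from $z=0$. The same holds for wall 2 and $z=\ell$. Absorption outside the side therefore has vanishing probability. Since $r_0\to z$ at fixed $\rho/\sqrt D$, (20) follows. $\Box$

*Proof of (19).* We may assume that $y'=\rho/(\delta\sqrt D)\le1$. Consider a time interval of length $t'=y'\delta^2/4$. By Doob's inequality, the radial and axial Brownian displacements stay below $\delta/8$ during this interval, except with probability $O(y')$.

On that event the particle crosses neither $z=0$ nor $z=\ell$. By (A.1), it does not meet the other wall, and $\mathcal A\le1$. If it starts with $\chi=1$, the whole interval precedes $t_c$, because $t_c-\tau(x)\ge\delta/2$.

Unless it is absorbed first, its clock reaches at least $2Dt'\exp(-2)$. The probability of surviving that long is $O(\rho^2/Dt')=O(y')$.

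Thus, except with probability $O(y')$, the particle is absorbed on the side if $\chi=1$, and is not absorbed on the side if $\chi=0$. $\Box$

## Appendix B. The remainder

### B.1. Reduction to a maximum principle

The walls of the other bubbles stay a finite distance from side $j$. There $K_j$ is exponentially small by (18). Local estimates for the heat equation bound the derivatives of $K_j\nabla\varphi_j$ at the cost of powers of $1/D$. Hence $g=-n\times(\nabla\times w^a)$ satisfies

$$\sup|g|=O(\exp(-c/D)).$$

Let $w^r$ solve

$$\partial_tw^r+D\nabla^2w^r=0,\qquad n\cdot w^r=0,\qquad n\times(\nabla\times w^r)=g,\qquad w^r(t_*)=0.\tag{B.1}$$

Then $w^a+w^r$ solves (3) up to a gradient. A gradient changes neither $J$, nor the circulations, nor the transverse part of $w(t_0)$. We may therefore insert $w^a+w^r$ in (7), keeping only the transverse part in the first term.

On a sphere of radius $r_i$, the boundary conditions in (B.1) give $\partial_nw^r_{\rm tan}=-w^r/r_i-g$. Consequently

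$$-\partial_t|w^r|\le D\nabla^2|w^r|,\qquad\partial_n|w^r|\ge-|w^r|/r_i-|g|.\tag{B.2}$$

We shall construct a positive function $b=\exp\psi$ such that

$$-\partial_t\psi\ge D\big(\nabla^2\psi+|\nabla\psi|^2\big)-\Lambda,\qquad\partial_n\psi\le-1/r_i-c,\tag{B.3}$$

with $\Lambda$ independent of $D$. It is defined on finitely many time intervals and changes between them by factors bounded by powers of $1/D$. It is bounded below on the walls.

### B.2. Construction of the barrier

*Near a nucleation point* take

$$b=\exp(-|x-x_i|)/|x-x_i|.$$

Then $\nabla^2b=b$ and $\partial_n\psi=-1/r_i-1$, as required.

*Just after a contact* take

$$b=Q^{-3/5},\qquad Q=\rho^2+3D(t-t_c).$$

Then

$$-\partial_tb=\tfrac95DQ^{-8/5}\ge\tfrac{36}{25}DQ^{-8/5}\ge D\nabla^2b.$$

In the symmetric phase $\rho^2\ge c(t-t_c)$, so $\rho^2/Q\to1$ uniformly as $D\to0$. The boundary inequality follows from $\partial_n\psi=-6\rho^2/(5Qr_i)$.

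*Just before a contact*, for $0<s=t_c-t<s_0$, take

$$b=H^{7/5}Q^{-2}\exp(-Mh),\qquad H=\rho^2+s,\qquad Q=\rho^2+8Ds,\qquad h=\frac{d_1d_2}{d_1+d_2},$$

where $d_i$ is the distance to wall $i$. Since $d_1+d_2$ is comparable to $H$, we have $|\nabla h|\le1$, $|\partial_th|\le1$ and $\nabla^2h=O(1/H)$.

On the walls $\nabla h=n$, so $\partial_n\psi\le14/(5r_i)-M$. This suffices for a large fixed $M$.

In the first inequality of (B.3), the factor $H^{7/5}$ supplies $7/(5H)$. With $\xi=8Ds/Q\in(0,1]$, the factor $Q^{-2}$ costs

$$\frac{8D}{Q}+\frac{24D\rho^2}{Q^2}=\frac{4\xi-3\xi^2}{s}\le\min\Big(\frac4{3s},\frac{32D}{\rho^2}\Big)\le\frac{4/3+32D}{H}.$$

The cross term between $\nabla H$ and $\nabla Q$ has the favourable sign. All other terms are $O(\sqrt D/H)+O(1)$. Since $7/5>4/3$, the inequality holds for small $D$.

At $s=0$ this barrier is comparable to $\rho^{-6/5}$, and so matches the previous one. It lies between $cH^{-3/5}$ and $C_1D^{-2}H^{-3/5}$. At $s=s_0$ we can therefore pass to a smooth function at the cost of a factor $O(D^{-2})$.

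*Elsewhere* we extend $\psi$ smoothly, with $\psi=-|x|$ at large distances, and enforce the boundary inequality in two steps.

1. Along the rest of each junction, subtract a large multiple of $d_i+d_j$, multiplied by a cutoff. This works because $\partial_n(d_i+d_j)=1+n_i\cdot n_j$ is bounded below there.
2. On the remaining compact part of wall $i$, subtract a large multiple of $d_i$, multiplied by a cutoff which vanishes near the other walls.

These terms have derivatives bounded independently of $D$, so they only change $\Lambda$. There are no triple junctions by hypothesis, and the construction is complete.

### B.3. The bounds

Apply the maximum principle to $|w^r|/(b\exp[\Lambda(t_*-t)])$. This ratio vanishes at the nucleation points, at the contacts and at infinity. The junction lines have codimension two and do not affect the principle, since $w^r$ is bounded at an edge whose opening angle is less than $\pi$. On the walls, (B.2) and (B.3) exclude a maximum at which $c|w^r|>|g|$. Therefore

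$$|w^r|\le C_1D^{-p}\,b\,\sup|g|.\tag{B.4}$$

Near a contact, $b(x,\tau(x))\le C_1D^{-2}(\rho^2+|z-r|)^{-3/5}$, which is square integrable. So is the singularity at a nucleation point.

Now repeat the calculation (8) for $w^r$. It bounds the contribution (7) of $w^r$ by $T$ times

$$\int_{\tau(x)\le t_*}|w^r(x,\tau(x))|^2+2D\int dt\oint|g||w^r|,$$

which is exponentially small by (B.4). For $w^a$, the identity (8) holds up to a wall term proportional to $g$, which is also exponentially small. The square root of (7) is a seminorm, and the triangle inequality gives (17).

The fields $K_j\nabla\varphi_j$ integrate to zero at $t_0$ by axial symmetry, and $\int w^r(t_0)$ is exponentially small. Hence $m$ tends to the magnetic moment of $w_C$, which is the vector area of $C$.

Finally, the circulation of $w$ around circles coaxial with a side obeys (15) near that side. After the contact, the maximum principle bounds it by its values at a small fixed radius and at $t_*$. By (18) and (B.4), these values differ from the linking number by exponentially small amounts. This gives the limits of $a_c$. $\Box$

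## Appendix C. The lower bound in an arbitrary cluster

Use coordinates about the last side, whose length is $\ell=\ell_*$. Choose a cylinder

$$Z=\{\rho<\rho_0,\ \eta<z<\ell-\eta\}$$

in which only the two walls of that side act.

Let $I(\rho,z,t)$ be the circulation of the exact field $w$ around coaxial circles in $Z$. It obeys (15), vanishes on the axis for $t<t_*$, and equals $1$ at $t_*$.

If $L\ge1/D$ there is nothing to prove. Otherwise (8) gives $\|w(t)\|^2\le1/D$ at all times. Local estimates for the heat equation then give $|I|\le C_1D^{-p}$ on the boundary of $Z$, which stays away from the contact point.

Start the diffusion of Appendix A at $(x,\tau(x))$, with $2\eta<z<\ell-2\eta$ and $\rho<\rho_1=\rho_0\eta/4\ell$. We claim that it leaves $Z$ before $t_*$ with probability $O(\exp(-c/D))$.

Leaving through an end requires an axial Brownian displacement $\eta$. In the region $\rho\ge\rho_1$, the walls are smooth and remain separated up to $t_*$, so the path depends continuously on the noise. Without noise it stays on a ray from one of the centres, and $\rho$ remains below $\rho_1\ell/\eta=\rho_0/4$. Leaving through the curved surface therefore also requires a Brownian displacement of order one. This proves the claim.

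The boundary of $Z$ thus contributes $o(1)$ to $I$. The probability of absorption on the axis is bounded as in Appendix A, so

$$I(x,\tau(x))\ge1-\exp\Big[-\frac{\rho^2}{4D(t_*-t_0)}\Big]-o(1).$$

At points with $\tau(x)\ge t_*$, the circulation of $W$ is exactly $1$.

The Cauchy–Schwarz inequality on each circle now gives

$$L\ge\frac1{2\pi}\int_{2\eta}^{\ell-2\eta}dz\int_{\sqrt D\,\ln(1/D)}^{\rho_1}\frac{I^2}{\rho}\,d\rho\ \ge\ (1-o(1))\,\frac{\ell-4\eta}{4\pi}\ln\frac1D.$$

Letting $\eta\to0$ proves (13). $\Box$
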